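\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\pp}{\mathbb P}
\newcommand{\ff}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sym}{Sym}

\title[Meromorphic mappings along real hypersurfaces]{One side continuity and holomorphicity of meromorphic mappings along real hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A meromorphic mapping that sends a Lipschitz hypersurface in $\cc^n$ into a closed set without germs of complex curves is continuous from one side of the hypersurface. If the hypersurface is smooth, and the target is a real analytic set without rational curves or a smooth hypersurface of finite type, then the mapping is holomorphic. The first result was known for real analytic strictly pseudoconvex hypersurfaces in $\cc^2$. The second answers a question of Ivashkovich. Examples show that the regularity assumptions on the source are sharp. We also give a complete proof of the continuation theorem of Shafikov and Verma.
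\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Statement of the results}
Let $U$ be a domain in $\cc^n$, $n\ge2$, and let $M\subset U$ be a real hypersurface. We call $M$ \emph{Lipschitz} if it is locally the graph of a Lipschitz function in suitable real linear coordinates. Let $K$ be a closed subset of a reduced complex space $X$. A meromorphic mapping $f:U\to X$ with indeterminacy set $I_f$ \emph{sends $M$ to $K$} if $f(M\setminus I_f)\subset K$. A \emph{rational curve} is a non-constant holomorphic map $g:\pp^1\to X$, or its image. A \emph{piece} of it is the image of an open disk.

\begin{thm}\label{T1}
Let $M$ be Lipschitz and let $K$ contain no piece of a rational curve. Let $f:U\to X$ be a meromorphic mapping which sends $M$ to $K$. Then, near every point of $M$, the mapping $f$ is holomorphic on one side $U^+$ of $M$ and extends continuously to $U^+\cup M$. If $M$ is $C^2$ and strictly pseudoconvex, one can take for $U^+$ the pseudoconvex side.
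\end{thm}

Ivashkovich \cite[Theorem 1]{I} proved this when $n=2$, $M$ is real analytic and strictly pseudoconvex, and $K$ is a compact set without germs of complex curves. (The pseudoconvex side is called concave in \cite{I}.)

Removal of indeterminacies for $C^1$ hypersurfaces and such compact sets was considered in the preprint \cite{SV2}. An example of Ivashkovich and Meylan \cite{IM} shows that it is impossible in this generality. Our second theorem says that it becomes possible when $M$ and $K$ are regular.

\begin{thm}\label{T2}
Let $M$ be of class $C^\infty$. Suppose that either
\begin{itemize}
\item[(a)] $K$ is a real analytic subset of $X$ containing no rational curve, or
\item[(b)] $X$ is a manifold and $K$ is a $C^\infty$ hypersurface of finite D'Angelo type.
\end{itemize}
Then every meromorphic mapping $f:U\to X$ which sends $M$ to $K$ is holomorphic in a neighborhood of $M$.
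\end{thm}

In (b) we use only that no germ of a complex curve is tangent to $K$ to infinite order. No pseudoconvexity or minimality of $M$ is assumed.

\begin{rem}
The examples of subsection \ref{EX} show the following.

\noindent{\bf 1)} The conditions on rational curves in both theorems are necessary.

\noindent{\bf 2)} Theorem \ref{T1} fails for a graph which is H\"older of every exponent less than one.

\noindent{\bf 3)} For every finite $k$, Theorem \ref{T2} fails for a strictly pseudoconvex $M$ of class $C^k$, with $K$ a sphere.

\noindent{\bf 4)} For real analytic generic minimal submanifolds of codimension two, even continuity along $M$ fails, again with $K$ a sphere.
\end{rem}

\subsection{Applications}
For real analytic $M$ and $K$ a sphere, holomorphicity theorems of this kind are due to Pinchuk \cite{P}, Cima and Suffridge \cite{CS}, and Chiappari \cite{C}. Ivashkovich \cite{I} treated compact locally spherical targets. Yazici \cite{Y} treated strictly pseudoconvex targets which are birationally equivalent to a rigid polynomial graph, for mappings that are holomorphic on one side and continuous up to $M$. The following special case of Theorem \ref{T2} removes these restrictions.

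\begin{cor}\label{C1}
Let $M\subset\cc^n$ be a $C^\infty$ hypersurface. Let $M'\subset\cc^N$ be a compact real analytic set, or a compact subset of a $C^\infty$ strictly pseudoconvex hypersurface. Then every meromorphic mapping to $\pp^N$ which sends $M$ to $M'$ is holomorphic near $M$.
\end{cor}

This answers the question asked after Corollary 3 of \cite{I}, which concerns non-spherical real algebraic strictly pseudoconvex targets. That question arose from the following statement of Shafikov and Verma \cite[Theorem 1.1]{SV1}.

\begin{thm}\label{T3}
Let $M\subset\cc^n$ be a real analytic hypersurface containing no germ of a complex hypersurface. Let $M'\subset\cc^N$ be a compact strictly pseudoconvex real algebraic hypersurface. Then every germ of a holomorphic mapping from $M$ to $M'$ continues holomorphically along every path in $M$.
\end{thm}

Here \emph{real algebraic} means that $M'$ is a connected component of the zero set of a real polynomial $\rho$, and that $d\rho\ne0$ on $M'$. It is pointed out in \cite{I} that the proof in \cite{SV1} has a gap and gives only meromorphic continuation. When $M'$ is a sphere, the theorem was proved by Mir and Zaitsev \cite{MZ}. We prove it in full in the Appendix. As a consequence, Corollary 3 of \cite{I} extends to all dimensions, with holomorphic extension in place of continuity.

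\begin{cor}\label{C2}
Let $D\Subset\cc^n$ have a connected, simply connected, real analytic boundary $M$. Let $D'$ be the domain bounded by a hypersurface $M'$ as in Theorem \ref{T3}. Then every non-constant holomorphic germ from $M$ to $M'$ extends holomorphically to a neighborhood of $\overline D$ and maps $D$ properly to $D'$.
\end{cor}

\subsection{Case of meromorphic correspondences}
A $d$-valued meromorphic correspondence from $U$ to $X$ induces a meromorphic mapping to the symmetric power $\sym^dX$. Theorem \ref{T1} allows singular targets, so it also extends Corollary 4 of \cite{I}.

\begin{cor}\label{C3}
Let $M$ be Lipschitz and let $K$ contain no germ of a complex curve. Suppose that all values of a $d$-valued meromorphic correspondence at generic points of $M$ lie in $K$. Then the induced mapping to $\sym^dX$ satisfies the conclusion of Theorem \ref{T1}.
\end{cor}

\section{Rational curves over a point of indeterminacy}

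\subsection{Generalities}\label{GEN}
The graph $\Gamma_f\subset U\times X$ is an irreducible analytic set. Its projection to $U$ is proper, and is biholomorphic over $U\setminus I_f$. The set $I_f$ is analytic of codimension at least two. For $p\in M$ we denote by $f|_M[p]$ the set of cluster values of $f$ at $p$ along $M\setminus I_f$. It is non-empty and compact.

We shall use \emph{curve selection}: if $A_0\subset A$ are complex analytic sets and $x\in\overline{A\setminus A_0}$, then there is a holomorphic disk $\alpha$ in $A$ with $\alpha(0)=x$ and $\alpha(t)\notin A_0$ for $t\ne0$.

We work near $0\in M$ and shrink $U$ when necessary. Hironaka's Chow lemma \cite{H} says that a proper modification, such as $\Gamma_f\to U$, is dominated over a neighborhood of any point by a finite composition of blowings-up. Such a composition is projective. Hence there is a holomorphic map $P:U\to\cc^{n'+1}$, $P\not\equiv0$, such that
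\begin{equation}\label{chow}
f(Z)=G(Z,[P(Z)])\quad\text{whenever } P(Z)\ne0,
\end{equation}
where $G:Y\to X$ is holomorphic on the closure $Y\subset U\times\pp^{n'}$ of the graph of $[P]$. The set $\{P=0\}$ contains $I_f$, and its intersection with $M$ is nowhere dense in $M$.

Let $U^\pm$ be the two sides of $M$. Since $M$ is Lipschitz, there is an open cone whose small vectors translate $U^+\cup M$ into $U^+$ near $0$; their opposites translate $U^-\cup M$ into $U^-$. Choose complex linear coordinates $Z=(z,w)\in\cc^{n-1}\times\cc$ such that $(0,i)$ is in this cone and $P(0,w)\not\equiv0$. Then there is an open sector $S\subset\cc$, containing $i$, such that
\begin{equation}\label{cone}
Z\pm(0,s)\in U^\pm\quad\text{for small } Z\in U^\pm\cup M\text{ and small } s\in S.
\end{equation}
Let $m$ be the order of $P(0,w)$ at $w=0$. Write
\begin{equation}\label{taylor}
P(z,w+s)=\sum_{l=0}^m c_l(Z)s^l+O(|s|^{m+1}).
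\end{equation}
Thus $c_l(0)=0$ for $l<m$, and $c_m(0)\ne0$. If $0\in I_f$, then $m\ge1$. Put
\[
q=\lim_{w\to0}f(0,w)=G(0,[c_m(0)]).
\]
Identify a neighborhood $V$ of $q$ with an analytic subset of the ball $\{|x|<2\}\subset\cc^N$, so that $q=0$. Distances near $q$ are measured in $\cc^N$.

A non-zero polynomial $T:\cc\to\cc^{n'+1}$ defines, after cancellation of common factors, a holomorphic map $[T]:\pp^1\to\pp^{n'}$.

\subsection{Sequences of parallel disks}
The next lemma is an elementary form of bubbling. What matters for us is that the centers of the rescaling are prescribed.

\begin{lem}\label{bubble}
Let $Z_k=(z_k,w_k)\to0$, $P(Z_k)\neq0$ and $f(Z_k)\to e\ne q$. After passing to a subsequence, there are positive numbers $r_k\to0$ and a rational curve $g$ with the following property. For all but finitely many $\zeta\in\cc$, the points $(z_k,w_k+r_k\zeta)$ lie outside $I_f$ for large $k$, and
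\[
f(z_k,w_k+r_k\zeta)\to g(\zeta).
\]
\end{lem}

\begin{proof}
Since $e\neq q$, we have $m\ge1$. Put $\mu_k(r)=\max_{l\le m}|c_l(Z_k)|r^l$. For large $k$ both $c_0(Z_k)$ and $c_m(Z_k)$ are non-zero. The Newton polygon gives indices $0=l_0<\dots<l_J=m$ and radii $0<r_{k,1}<\dots<r_{k,J}$ such that at $r=r_{k,j}$ the maximum is attained by both $l_{j-1}$ and $l_j$. We have $r_{k,J}\to0$, because $c_l(Z_k)\to0$ for $l<m$.

Pass to a subsequence along which the indices are constant, the ratios $r_{k,j+1}/r_{k,j}$ converge in $[1,\infty]$, and all the vectors $c_l(Z_k)r_{k,j}^l/\mu_k(r_{k,j})$ converge. By \eqref{taylor},
\[
P(z_k,w_k+r_{k,j}\zeta)/\mu_k(r_{k,j})\to T_j(\zeta),
\]
where $T_j$ is a polynomial of degree at most $m$. For $l=l_{j-1}$ and $l=l_j$, its coefficient at $\zeta^l$ is $\lim c_l(Z_k)/|c_l(Z_k)|$. Since $Y$ is closed, $g_j=G(0,[T_j])$ is a holomorphic map $\pp^1\to X$. We have $g_1(0)=e$ and $g_J(\infty)=q$.

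If $r_{k,j+1}/r_{k,j}$ has a finite limit, then $g_j$ and $g_{j+1}$ have the same image. Otherwise $T_j$ has no terms of degree greater than $l_j$, and $T_{j+1}$ has none of degree less than $l_j$. In this case $g_j(\infty)=g_{j+1}(0)$. So the union of the images of the $g_j$ is connected and contains $e$ and $q$. Therefore some $g_j$ is non-constant. Take $g=g_j$ and $r_k=r_{k,j}$, and exclude the zeros of $T_j$.
\end{proof}

\subsection{Holomorphic families of disks}
For Theorem \ref{T2} we need a quantitative version, in which the disks depend holomorphically on a parameter.

\begin{lem}\label{family}
Let $0\in I_f$. There are a holomorphic germ $(\gamma,\psi):(\cc,0)\to(\cc^{n-1}\times\cc,0)$, an integer $\nu\ge1$, a rational curve $g$ with $g(\infty)=q$, a finite set $\mathcal A$ of pairs $(a,j)$ with $a\in\cc\setminus\{0\}$ and $1\le j<\nu$, and constants $\eps,C>0$, such that
\[
F(t,s)=f(\gamma(t),\psi(t)+s)
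\]
has the following properties.
\begin{itemize}
\item[(i)] The point $(\gamma(t),\psi(t)+s)$ is outside $I_f$, and $F(t,s)\in V$, whenever $0<|t|<\eps$, $\ \eps^{-1}|t|^\nu\le|s|<\eps$, and
\[
|s-at^j|\ge|t|^{j+\frac1{2m}}\quad\text{for all }(a,j)\in\mathcal A .
\]
\item[(ii)] If $|\lambda|\ge C$ and $0<|t||\lambda|^{m+1}\le1/C$, then
\[
|F(t,\lambda t^\nu)-g(\lambda)|\le C|t||\lambda|^{m+1}.
\]
\end{itemize}
\end{lem}

\begin{proof}
The map $G$ takes a value $e\neq q$ at some point of $Y$ over $0$. Otherwise $f$ would have a limit at $0$ and would be holomorphic there. By curve selection there is a germ $(\gamma,\psi)$ along which $P\ne0$ for $t\ne0$, and $f\to e$.

Let $\hat c_lt^{\alpha_l}$ be the leading term of $c_l(\gamma(t),\psi(t))$, with $\alpha_l=\infty$ if this function vanishes identically. Then $\alpha_0<\infty$, $\alpha_m=0$, and $\alpha_l>0$ for $l<m$. After replacing $t$ by $t^{m!}$, the concave function
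\[
\mu(x)=\min_{l\le m}(\alpha_l+lx)
\]
has only integer break points. For $j\ge1$ let $l_j$ be its slope on $[j-1,j]$. Then $l_1=m$, and $l_j=0$ for large $j$. By \eqref{taylor}, for small $t$ and $t^j\zeta$,
\begin{equation}\label{newton}
P(\gamma(t),\psi(t)+t^j\zeta)=t^{\mu(j)}\Big(T_j(\zeta)+O\big(|t|(1+|\zeta|)^{m+1}\big)\Big).
\end{equation}
Here $T_j$ is the sum of the terms $\hat c_l\zeta^l$ with $\alpha_l+lj=\mu(j)$. Its highest term has index $l_j$ and its lowest has index $l_{j+1}$. So the maps $g_j=G(0,[T_j])$ satisfy
\[
g_1(\infty)=q,\qquad g_j(0)=g_{j+1}(\infty),\qquad g_j\equiv e\ \text{ for large }j.
\]
Let $\nu$ be the first index for which $g_\nu$ is non-constant, and put $g=g_\nu$. Then $g_j\equiv q$ for $j<\nu$, and $g(\infty)=q$. Let $\mathcal A$ consist of the pairs $(a,j)$ with $j<\nu$, $a\ne0$ and $T_j(a)=0$.

Property (ii) follows from \eqref{newton}. Indeed, $|T_\nu|$ is bounded below near infinity, and $G$ is Lipschitz near $(0,[T_\nu](\infty))$.

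For (i), consider sequences $t_k\to0$, $s_k\to0$ with $t_k\neq0$ and $s_k/t_k^\nu\to\infty$, which satisfy the displayed inequalities in (i). It suffices to show that along a subsequence $P\neq0$ at the corresponding points and $F(t_k,s_k)\to q$. We may assume that $s_k/t_k^j$ converges in $\pp^1$ for $1\le j\le\nu$. Let $j$ be the first index with a non-zero limit $\zeta$.

\smallskip\noindent{\sl Case 1: $\zeta\ne\infty$.} Then $j<\nu$. The zeros of $T_j$ have multiplicity at most $m$, so $|T_j(s_k/t_k^j)|\ge c|t_k|^{1/2}$ for some $c>0$. By \eqref{newton}, $P\neq0$ and $F(t_k,s_k)\to g_j(\zeta)=q$.

\smallskip\noindent{\sl Case 2: $\zeta=\infty$.} In \eqref{taylor}, the size of the term of index $l$ relative to that of index $l_j$ is
\[
O(|s_k/t_k^{j-1}|^{l-l_j})\ \text{ if } l>l_j,\qquad O(|t_k^j/s_k|^{l_j-l})\ \text{ if } l<l_j.
\]
Both tend to zero, and the remainder is negligible compared with the term of index $m$. Hence $P\ne0$ and $F(t_k,s_k)\to G(0,[\hat c_{l_j}])=g_j(\infty)=q$.
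\end{proof}

\section{Continuity of the mapping}

\subsection{Limit values from the two sides of $M$}

\begin{lem}\label{sides}
Let the points $(z_k,w_k^\pm)\in U^\pm\setminus I_f$ tend to $0$, and let $f(z_k,w_k^\pm)\to e^\pm$. Then at least one of $e^+,e^-$ belongs to $f|_M[0]$.
\end{lem}

\begin{proof}
Suppose not. Let $\hat U$ be the normalization of $\Gamma_f$, let $\pi:\hat U\to U$ be the projection, and put $E=\pi^{-1}(I_f)$. We may assume that the lifts of the two sequences converge to points $\hat e^\pm$. By assumption, these points have connected neighborhoods $\mathcal N^\pm$ disjoint from $\pi^{-1}(M\setminus I_f)$. By normality the sets $\mathcal N^\pm\setminus E$ are connected. Therefore $\pi(\mathcal N^\pm\setminus E)\subset U^\pm$.

Let $A\subset\mathcal N^+\times\mathcal N^-$ be the analytic set of pairs whose images in $U$ have the same coordinate $z$. The point $(\hat e^+,\hat e^-)$ is a limit of pairs in $A$ with neither member in $E$. Curve selection gives holomorphic germs $z(t),w^+(t),w^-(t)$, vanishing at $0$, such that
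\[
(z(t),w^\pm(t))\in U^\pm\quad\text{for }t\ne0.
\]
The function $w^--w^+$ has an isolated zero at $0$. So it takes values in $i(0,\infty)\subset S$ for arbitrarily small $t$. For these $t$, \eqref{cone} gives $(z(t),w^-(t))\in U^+$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\

\smallskip\noindent{\sl Step 1. We have $f|_M[0]=\{q\}$.} Otherwise there are $Z_k\in M$, tending to $0$, with $f(Z_k)\to e\neq q$. After a small perturbation within $M$ we have $P(Z_k)\neq0$. Apply Lemma \ref{bubble}. The closed set $g^{-1}(K)$ has empty interior. So there are non-exceptional $\zeta^\pm\in\pm S$ with $g(\zeta^\pm)\notin K$. By \eqref{cone}, the points $(z_k,w_k+r_k\zeta^\pm)$ lie in $U^\pm$. Since $f|_M[0]\subset K$, this contradicts Lemma \ref{sides}.

\smallskip\noindent{\sl Step 2. On one side $f$ is holomorphic and bounded.} Put $V_1=\{x\in V:|x|<1\}$ and $\overline V_1=\{x\in V:|x|\le1\}$. By Step 1 we can choose first $r$ and then $\delta$ so that $f$ takes values in $V_1$ on each of the sets
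\[
\{0\}\times\{0<|w|\le r\},\qquad\{|z|<\delta,\ |w|=r\},\qquad (M\setminus I_f)\cap\{|z|<\delta,\ |w|\le r\},
\]
and the first two sets miss $I_f$. Put $U_0=\{|z|<\delta,\ |w|<r\}$. The projection of $I_f\cap U_0$ to the ball $\{|z|<\delta\}$ is proper. Its image is analytic of dimension at most $n-2$. The complement $\Omega$ of this image is therefore connected and dense in the ball.

Let $D_z^\pm=\{w:|w|<r,\ (z,w)\in U^\pm\}$ and
\[
\Omega^\pm=\{z\in\Omega: f(z,w)\in\overline V_1\text{ for all }w\in D_z^\pm\}.
\]
These sets are closed in $\Omega$. They are also open. Indeed, if $z\in\Omega^\pm$, then by compactness $f(z',\cdot)$ maps $\overline{D_{z'}^\pm}$ into $V$ for $z'$ close to $z$. It maps $\partial D^\pm_{z'}$ into $V_1$, so the maximum principle gives $z'\in\Omega^\pm$.

Suppose that both sets are empty. Take $z_k\to0$ in $\Omega$, and $w_k^\pm\in D^\pm_{z_k}$ with $f(z_k,w_k^\pm)\notin\overline V_1$. By the choice of $r$ we have $w_k^\pm\to0$. Along a subsequence, the values $f(z_k,w_k^\pm)$ converge to points different from $q$. This contradicts Lemma \ref{sides}.

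After renaming the sides if necessary, we thus have $\Omega^+=\Omega$. By density,
\begin{equation}\label{bounded}
f\big(((U^+\cup M)\cap U_0)\setminus I_f\big)\subset\overline V_1.
\end{equation}
By the Riemann extension theorem, $f$ is holomorphic on $U^+\cap U_0$.

\smallskip\noindent{\sl Step 3. Continuity up to $M$.} Let $p\in M\cap U_0$. Take coordinates at $p$ as in subsection \ref{GEN}, and let $q'$ be the corresponding limit along the $w$-axis. Step 1 gives $f|_M[p]=\{q'\}$, and $q'\in\overline V_1$.

Suppose that $Z_k\to p$ in $U^+$ and $f(Z_k)\to e\ne q'$. After a perturbation, Lemma \ref{bubble} applies. Choose a non-exceptional $\zeta^+\in S$ with $g(\zeta^+)\ne q'$. No rational curve lies in $V$, so there is also a non-exceptional $\zeta^-$ with $g(\zeta^-)\notin\overline V_1$. For large $k$ the points $(z_k,w_k+r_k\zeta^\pm)$ lie in $U^\pm$, by \eqref{cone} and \eqref{bounded} respectively. This contradicts Lemma \ref{sides}. Hence $f$ has a limit along $U^+\cup M$ at every such $p$, and so extends continuously.

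\smallskip Finally, let $M$ be strictly pseudoconvex. If $U^+$ is not the pseudoconvex side, then the components of $f:U^+\cap U_0\to\cc^N$ extend holomorphically across $0$ by the Hartogs--Levi theorem. Then $0\notin I_f$, and either side will do. \qed

\section{Holomorphicity of the mapping}

\subsection{A maximum principle in a disk with holes}

\begin{lem}\label{holes}
Let $B,J,d$ be positive integers, let $L=d(B+1)^J$, and let $C_0\ge1$ and $0<\delta<1/C_0$. Let $u_0,\dots,u_J$ be points of $\{|u|<\delta\}$ with $|u_l-u_0|\ge\delta^B$ for $l\ge1$. Put
\[
D_l=\{|u-u_l|<C_0\delta|u_l-u_0|\},\qquad \Omega=\{|u|\le\delta\}\setminus\bigcup_{l=1}^J D_l.
\]
Let $R$ be holomorphic near $\Omega$. Suppose that $|R|\le C_0$ on $\Omega$, and $|R|\le C_0\delta^L$ on $\Omega\cap\{|u|=\delta\}$. Then $|R(u_0)|\le C\delta^d$, where $C$ depends only on $B,J,d,C_0$.
\end{lem}

\begin{proof}
Number the points so that $|u_l-u_0|$ is non-decreasing. Put $n_l=d(B+1)^{l-1}$. Then $n_l=d+B\sum_{j<l}n_j$ and $n_{J+1}=L$. Consider
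\[
\Pi(u)=\prod_{j=1}^J\Big(\frac{u-u_j}{u_0-u_j}\Big)^{n_j}.
\]
On $\Omega$ each fraction has modulus at most $2\delta^{-B}$. This gives $|R\Pi|\le C\delta^d$ on $\Omega\cap\{|u|=\delta\}$. On $\Omega\cap\partial D_l$, the $l$-th fraction has modulus $C_0\delta$, and those with $j>l$ have modulus at most $3$. So $|R\Pi|\le C\delta^d$ there as well. Since $u_0\in\Omega$ and $\Pi(u_0)=1$, the maximum principle completes the proof.
\end{proof}

\subsection{Contact of infinite order}

\begin{prop}\label{flat}
Let $M$ be $C^\infty$, let $0\in M\cap I_f$, and let $g$ be the rational curve of Lemma \ref{family}. Let $\rho$ be a real $C^\infty$ function near $q=0$ in $\cc^N$ which vanishes on $f(M\setminus I_f)$ near $q$. Then $\rho\circ g$ vanishes to infinite order at $\infty$.
\end{prop}

We reflect in the lines $z=\mathrm{const}$. This device goes back to Lewy and Pinchuk and is used, for instance, in \cite{Y}. The curve $g$ need not consist of cluster values along $M$. We reach it by letting $z$ and $\bar z$ tend to zero independently.

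\begin{proof}
Fix $d\ge1$. We must show that $\rho(g(\lambda))=O(\delta^d)$ as $\delta=1/|\lambda|\to0$. With $m,\nu,\mathcal A$ as in Lemma \ref{family}, put
\begin{gather*}
b=d+2m+2,\qquad b_1=b\nu+2,\qquad b_2=b_1\nu+2,\\
B=b_2\nu+1,\qquad J=2(1+\#\mathcal A),\qquad L=d(B+1)^J.
\end{gather*}
The positive constants $c,C$ below may depend on $d$, but not on $\lambda$.

\smallskip\noindent{\sl Step 1. Approximate complexification.} The vector $(0,i)$ is transverse to $M$. So $M=\{w=u+i\varphi(z,u),\ u\in\mathbb R\}$, with $\varphi$ real and smooth. Let $\varphi_L(z,\bar z,u)$ and $\rho_L(x,\bar x)$ be the Taylor polynomials of degree $L$ of $\varphi$ and $\rho$. For complex $z,\chi,u$ put
\[
W^\pm=u\pm i\varphi_L(z,\chi,u).
\]
Since $\partial_uW^\pm(0)=1\pm i\varphi_u(0)\ne0$, the maps $u\mapsto W^\pm$ are uniformly bi-Lipschitz near $0$. They have holomorphic inverses $u^\pm(z,\chi,\cdot)$. The function
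\[
R(z,\chi,u)=\rho_L\Big(f(z,W^+),\ \overline{f(\bar\chi,\overline{W^-})}\Big)
\]
is holomorphic and bounded on the open set where both values of $f$ are defined and lie in $V$. We claim that
\begin{equation}\label{small}
|R(z,\chi,u)|\le C|u|^L\quad\text{for small }u\ne0\text{ and }|z|,|\chi|\le|u|^{m+1}.
\end{equation}

For bounded $\xi$ we have $P(w^{m+1}\xi,w)=w^m(c_m(0)+O(w))$. By \eqref{chow}, the map $h(\xi,w)=f(w^{m+1}\xi,w)$ extends holomorphically to a neighborhood of $\cc^{n-1}\times\{0\}$, with $h(\xi,0)=0$.

Substitute $z=u^{m+1}\xi$ and $\chi=u^{m+1}\eta$, where $|\xi|,|\eta|<2$. The functions $W^\pm/u$ are holomorphic and non-zero for small $u$, and
\[
f(z,W^+)=h\big(\xi(u/W^+)^{m+1},W^+\big).
\]
The second argument of $\rho_L$ is treated in the same way. So $R$ is holomorphic in $(\xi,\eta,u)$ across $u=0$.

Now let $u$ be real and $\eta=\bar\xi$. Put $w^*=u+i\varphi(z,u)$. Then $(z,w^*)\in M$ and $w^*=W^++O(u^{L+1})$. The representation by $h$ gives
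\[
f(z,w^*)=O(u),\qquad f(z,W^+)=f(z,w^*)+O(u^L).
\]
Since $\rho(f(z,w^*))=0$, we get $R=O(u^L)$. Thus the coefficients of $u^0,\dots,u^{L-1}$ in $R$ vanish on $\{\eta=\bar\xi\}$, and hence identically. This proves \eqref{small}.

\smallskip\noindent{\sl Step 2. A point at which $R$ is close to $\rho(g(\lambda))$.} Write $\bar\gamma(\tau)=\overline{\gamma(\bar\tau)}$, and similarly for $\psi$. Put $z=\gamma(t)$, $\chi=\bar\gamma(\tau)$, and
\[
H(t,\tau)=u^+\big(z,\chi,\psi(t)+\lambda t^\nu\big)-u^-\big(z,\chi,\bar\psi(\tau)+\bar\lambda\tau^\nu\big).
\]
On the bidisk $|t|,|\tau|\le\delta^2$, this function is holomorphic, its first derivatives are bounded by $C/\delta$, and $H(0,0)=0$.

Applying the bi-Lipschitz map $W^+$ to the two terms of $H(t,0)$, we get
\[
|H(t,0)|\ge c|\lambda t^\nu+\beta(t)|,\qquad \beta(t)=\psi(t)-W^+\big(\gamma(t),0,u^-(\gamma(t),0,0)\big).
\]
The germ $\beta$ does not depend on $\lambda$. If its order is at least $\nu$, then $\lambda t^\nu$ dominates for small $\delta$. Otherwise $\beta$ dominates, because $|\beta(t)|\ge c|t|^{\nu-1}$ and $|\lambda t^\nu|\le\delta|t|^{\nu-1}$. The same reasoning applies to $H(0,\tau)$. Hence
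\[
|H(t,0)|\ge c|t|^\nu,\qquad|H(0,\tau)|\ge c|\tau|^\nu.
\]

Take $t=\delta^{b_1}$. For small $\delta$ and $|\tau|=\delta^b$ we have
\[
|H(t,\tau)-H(0,\tau)|\le C\delta^{b\nu+1}<|H(0,\tau)|.
\]
By Rouch\'e's theorem there is $\tau$ with $|\tau|<\delta^b$ and $H(t,\tau)=0$. Moreover $c\delta^{b_1\nu}\le|H(t,0)|\le C|\tau|/\delta$. Therefore, for small $\delta$,
\begin{equation}\label{size}
\delta^{b_2}\le|t|,|\tau|\le\delta^b .
\end{equation}
Fix these $t,\tau$ and the corresponding $z,\chi$. Let $u_0$ be the common value of the two terms of $H(t,\tau)$. Then $u_0=O(\delta^{b-1})$. By Lemma \ref{family}(ii), and since $g(\lambda)=O(\delta)$,
\begin{equation}\label{value}
R(z,\chi,u_0)=\rho_L\Big(F(t,\lambda t^\nu),\overline{F(\bar\tau,\lambda\bar\tau^\nu)}\Big)=\rho(g(\lambda))+O(\delta^d).
\end{equation}

\smallskip\noindent{\sl Step 3. Propagation of smallness.} Let $|u|\le\delta$ and $s=W^+-\psi(t)$. By Lemma \ref{family}(i), the value $f(z,W^+)$ is defined and lies in $V$, unless $s$ belongs to one of the disks
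\[
|s|<\eps^{-1}|t|^\nu,\qquad|s-at^j|<|t|^{j+\frac1{2m}},\quad(a,j)\in\mathcal A.
\]
The point $u_0$ corresponds to $s=\lambda t^\nu$. Its distance to the first center is $|t|^\nu/\delta$, and its distance to $at^j$ is at least $c|t|^j$. By \eqref{size}, each of these distances is at least $c\delta^{b_2\nu}$. Since $b\ge2m$, each radius is at most $C\delta$ times the corresponding distance.

The map $u\mapsto s$ is bi-Lipschitz. So the excluded values of $u$ are covered by $1+\#\mathcal A$ disks $D_l$ as in Lemma \ref{holes}, with centers $u_l=O(\delta^b)$ and with $C_0$ independent of $\lambda$. The same holds for $f(\bar\chi,\overline{W^-})$, with $\bar\tau$ in place of $t$.

Outside these $J$ disks, $R(z,\chi,\cdot)$ is holomorphic and bounded by $C$. On $|u|=\delta$ it is $O(\delta^L)$ by \eqref{small}, because $|z|,|\chi|\le C\delta^b\le\delta^{m+1}$. Lemma \ref{holes} gives $R(z,\chi,u_0)=O(\delta^d)$. Together with \eqref{value}, this proves the proposition.
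\end{proof}

\subsection{Proof of Theorem \ref{T2}}\label{PF2}
Suppose that $0\in M\cap I_f$. The line $z=0$ meets $M$ in a curve through $0$, so $q\in K$. Apply Proposition \ref{flat} to a local equation $\rho$ of $K$ at $q$.

In case (b), the germ of $g$ at $\infty$ is tangent to $K$ to infinite order. This contradicts finite type.

In case (a) we take $\rho$ real analytic, for example a sum of squares of local equations. Then $\rho\circ g\equiv0$ near $\infty$. So the real analytic subset $g^{-1}(K)$ of $\pp^1$ has interior points and must be all of $\pp^1$. Hence $K$ contains a rational curve, a contradiction. \qed

\section{Applications and examples}

\subsection{Proof of the corollaries}
A compact subset of $\cc^N$ contains no rational curve. So the first case of Corollary \ref{C1} follows from Theorem \ref{T2}(a). Strictly pseudoconvex hypersurfaces have finite type, and the argument of subsection \ref{PF2} uses only a defining function near $q$. This gives the second case.

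In Corollary \ref{C2}, the compact hypersurface $M$ contains no germ of a complex curve, by \cite{DF}. Theorem \ref{T3} and the monodromy theorem extend the germ to a neighborhood of $M$. Take a Stein neighborhood of $\overline{D'}$ carrying a strictly plurisubharmonic defining function $r'$ of $D'$. By the Hartogs theorem, the map extends to a neighborhood of $\overline D$, with values in this Stein neighborhood. The function $r'\circ f$ is plurisubharmonic and vanishes on $M$. It is not identically zero, because $f$ is non-constant. So it is negative in $D$, and $f:D\to D'$ is proper.

For Corollary \ref{C3} we use an observation from \cite{I}. A germ of a curve in $\sym^dK$ lifts through the finite map $X^d\to\sym^dX$ to a curve in $K^d$, and some projection of the lift is non-constant. So the closed set $\sym^dK$ contains no germ of a curve, and Theorem \ref{T1} applies.

\subsection{Sharpness of the assumptions}\label{EX}

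\begin{exa}
Let $M=\{\im w=|z|^2\}\subset\cc^2$. On $M\setminus\{0\}$ the function $z^2/w$ takes values in the closed unit disk $\overline\Delta$, and its cluster set at $0$ is all of $\overline\Delta$. If $K$ contains a piece of a rational curve $g$, we may arrange that $g(\overline\Delta)\subset K$. Then $f=g(z^2/w)$ sends $M$ to $K$ and has no limit at $0$ along $M$.
\end{exa}

\begin{exa}
Let $\omega(t)=|t|\log(1/|t|)$ and $z_j=x_j+iy_j$. In a small ball of $\cc^2$ consider
\[
M=\{y_2=|x_1|+\omega(y_1)+\omega(x_2)\},\qquad f=(z_1/z_2,\ z_2).
\]
This graph is H\"older of every exponent less than one. The function $y_2-|x_1|-\omega(y_1)-\omega(x_2)$ is strictly plurisubharmonic where $x_1y_1x_2\ne0$. So a complex curve in $M$ would lie in $\{x_1y_1x_2=0\}$, and $z_1$ or $z_2$ would be constant on it. The equation of $M$ excludes this.

On $M$ we have $|x_1|\le y_2$ and $|y_1|+|x_2|=o(y_2)$. Hence $f|_M[0]\subset i[-1,1]\times\{0\}$. Also $f$ is biholomorphic on $\{z_2\neq0\}$, which contains $M\setminus\{0\}$. After shrinking the ball, the compact set $K=\overline{f(M\setminus\{0\})}\subset\cc^2$ therefore contains no germ of a complex curve. But the points $(\pm t,it)$, $t>0$, lie on $M$, and $f(\pm t,it)\to(\mp i,0)$ as $t\to0$. So $f$ is not continuous on either closed side.
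\end{exa}

\begin{exa}
Let $k\ge2$ and $l=k+3$. Let $\theta\ge0$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Near $0\in\cc^2$ define $M$ by
\[
\im w=|z|^2+\theta\Big(\frac{\im w}{|z|^2}\Big)\frac{|z|^{2l}}{|w|^2},
\]
where the last term is $0$ if $zw=0$. On the support of this term $|w|\ge|z|^2/2$, so its derivatives of order $j$ are $O(|z|^{2l-4-2j})$. Hence $M$ is $C^k$ and strictly pseudoconvex near $0$. On $M$ we have $\im w\ge|z|^2$, so $\theta=1$ there. Thus $f=(z,z^l/w,w)$ sends $M$ to the closure of $\{\im x_3=|x_1|^2+|x_2|^2\}$ in $\pp^3$. This set is projectively equivalent to the sphere, and $0\in I_f$.
\end{exa}

\begin{exa}
Let $M=\{\im w_1=|z_1|^2,\ \im w_2=|z_2|^2\}\subset\cc^4$. The mapping
\[
f=(z_1/w_1,\ z_2/w_2,\ -1/w_1-1/w_2)
\]
sends $M$ to the same sphere. Take $z_1=z_2=0$ and real $w_1\to0$. Then $f=0$ for $w_2=-w_1$, while $f$ tends to infinity for $w_2=w_1$.
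\end{exa}

\section{Appendix: the theorem of Shafikov and Verma}

We prove Theorem \ref{T3}. Steps 1 and 2 give the meromorphic continuation. They are a version of known arguments: iterated Segre varieties \cite{BER,MZ} and double reflection \cite{Z,SV1}. Step 3 controls the whole fiber over a point of indeterminacy, which is the point missing from \cite{SV1}. Step 4 is the splitting argument of \cite{SV1}.

It suffices to find, for each point of $M$, a neighborhood $U$ such that every holomorphic germ $f:(M,a)\to M'$ with $a\in M\cap U$ continues along all paths in $M\cap U$. Let the point be $0$. Write $M$ as $w=\theta(z,\bar Z)$, and let $Q_W=\{w=\theta(z,\overline W)\}$ be the Segre varieties. Recall that $Z\in Q_W$ if and only if $W\in Q_Z$, and that $Z\in Q_Z$ if and only if $Z\in M$. Put $\mathcal M=\{(Z,\overline W):Z\in Q_W\}$.

A \emph{chain} of length $j\le4$ is a sequence $(Z_0,\dots,Z_j)$ with $Z_l=(z_l,w_l)\in Q_{Z_{l-1}}$ for $l\ge1$. Chains are parametrized by $Z_0$ near $0$ and by $z_1,\dots,z_j$ in a fixed small ball $\mathbb B$. Give them the complex structure in which $Z_j,\bar Z_{j-1},Z_{j-2},\dots$ are holomorphic. Chains can be read backwards, so $Z_j,\bar z_{j-1},z_{j-2},\dots$ are local coordinates at every chain.

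For $a\in M$ near $0$, let $\ff$ be the field of meromorphic germs at $a$. Let $\ff_j$ consist of those $h\in\ff$ for which the germ $h(Z_j)$ at the constant chain $(a,\dots,a)$ extends meromorphically to $U_a\times\mathbb B^j$, for some neighborhood $U_a$ of $a$. Then $\ff_0=\ff$. Each $\ff_j$ is a field, and the coordinates just described show that it is stable under differentiation.

\smallskip\noindent{\sl Step 1. There is a ball $U\ni0$ such that, for $a\in M\cap U$, every $h\in\ff_4$ extends meromorphically to $U$.}

For $Z_0=0$ we have $\partial w_2/\partial\bar z_1\not\equiv0$. Otherwise $Q_{Z_1}=Q_0$ for all $Z_1\in Q_0$, and then $Q_0\subset M$. Call the chains $(Z_0,Z_1,Z_2,Z_1,Z_0)$ \emph{symmetric}. Choose one with $Z_0=0$ and $\partial w_2/\partial\bar z_1\ne0$. At this chain, $Z_4$ is locally biholomorphic as a function of $z_4$ and of one component of $\bar z_1$. The implicit function theorem gives a ball $U$ and a chain $\sigma(Z_0,Z)$ from $Z_0$ to $Z$, holomorphic on $U\times U$ and symmetric when $Z=Z_0$.

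Let $\tilde h$ be the extension of $h(Z_4)$. The symmetric chains starting at $a$ form a connected set, which contains the constant chain and on which $Z_4=a$. So $\tilde h=h(Z_4)$ near this set. Therefore $\tilde h(\sigma(a,Z))$ is a well defined meromorphic function on $U$, equal to $h$ near $a$.

\smallskip\noindent{\sl Step 2. Double reflection.}
Let $\Phi(x)\in\cc^\kappa$ be the vector of all monomials in $x$ of degree at most $\deg\rho$. Then $\rho(x,\bar y)=\langle\Phi(x),\Phi(y)\rangle$ for some Hermitian form, possibly degenerate. For a subspace $\Lambda\subset\ff^\kappa$, let $\Lambda^\perp$ consist of all $\beta\in\ff^\kappa$ such that
\begin{equation}\label{perp}
\langle\beta(Z),\alpha(W)\rangle=0\ \text{ on }\mathcal M\text{ near }(a,\bar a),\quad\text{for all }\alpha\in\Lambda.
\end{equation}
This orthogonality relation is symmetric. We claim that if $\Lambda$ has a basis with entries in $\ff_j$, $j\le3$, then $\Lambda^\perp$ has one with entries in $\ff_{j+1}$.

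Use coordinates $(Z,\chi)$ on $\mathcal M$, where $\chi$ is the conjugate of the $z$-component of $W$. Write \eqref{perp} for the given basis and add all derivatives with respect to $\chi$. Bring this linear system for $\beta$ to reduced row echelon form, over the field of meromorphic germs on $\mathcal M$. The row space is stable under differentiation in $\chi$. The derivative of a reduced row vanishes in all pivot columns, so it is zero. Thus the entries of the reduced system depend only on $Z$. They are rational expressions in the conjugates of derivatives of the $\alpha(W)$ and in functions holomorphic on all of $\mathcal M$. Substituting $(Z,W)=(Z_{j+1},Z_j)$ shows that they lie in $\ff_{j+1}$. This proves the claim.

Let $\Lambda_0$ be spanned by $\Phi\circ f$, and put $\Lambda=\Lambda_0^{\perp\perp}$. Since $f$ sends $M$ to $M'$, we have $\Lambda_0\subset\Lambda_0^\perp$. It follows that
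\[
\Lambda_0\subset\Lambda\subset\Lambda^\perp,\qquad\Lambda=\Lambda_0^{\perp\perp\perp\perp}.
\]
By the claim and Step 1, after clearing denominators, $\Lambda$ has a basis $\beta_1,\dots,\beta_r$ holomorphic on $U$. Shrink $U$, independently of $a$ and $f$, so that the part of $\mathcal M$ over the new ball lies in one component of the part over the old ball. By the identity theorem,
\begin{equation}\label{isotropic}
\langle\beta_j(Z),\beta_l(W)\rangle=0\quad\text{for all }Z,W\in U\text{ with }Z\in Q_W.
\end{equation}
After homogenization, the equation $\beta_1(Z)\wedge\dots\wedge\beta_r(Z)\wedge\Phi(x)=0$ defines an analytic subset of $U\times\pp^N$. Let $\Gamma$ be an irreducible component of it which contains the graph of $f$ near $a$.

\smallskip\noindent{\sl Step 3. If $p\in M\cap U$, $x,y\in\cc^N$ and $(p,x),(p,y)\in\Gamma$, then $\rho(x,\bar y)=0$.}

Let $\Sigma=\{\beta_1\wedge\dots\wedge\beta_r=0\}\subset U$. The part of $\Gamma$ over $\Sigma\cup Q_p$ is nowhere dense in $\Gamma$. By curve selection there are disks $(Z(t),x(t))$ and $(W(t),y(t))$ in $\Gamma$, centered at the two given points, with $Z(t),W(t)\notin\Sigma\cup Q_p$ for $t\neq0$.

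The condition $Z(t)\in Q_{W(\bar\tau)}$ is a single holomorphic equation in $(t,\tau)$. It holds at the origin, and fails on the punctured axes. So it has solutions with $t\tau\ne0$ arbitrarily close to the origin. At such a solution, $\Phi(x(t))$ is a combination of the $\beta_j(Z(t))$, and $\Phi(y(\bar\tau))$ is a combination of the $\beta_l(W(\bar\tau))$. By \eqref{isotropic}, $\rho(x(t),\overline{y(\bar\tau)})=0$. It remains to pass to the limit.

\smallskip\noindent{\sl Step 4. Conclusion.}
Let $x,y\in M'$ be close to each other, with $\rho(x,\bar y)=0$. Then $\partial\rho(y)(x-y)=O(|x-y|^2)$, and
\[
0=\rho(x,\bar x)-\rho(x,\bar y)-\rho(y,\bar x)+\rho(y,\bar y)=\mathcal L_y(x-y)+O(|x-y|^3),
\]
where $\mathcal L_y$ is the complex Hessian of $\rho$ at $y$. Strict pseudoconvexity forces $x=y$.

Now let $(p,x)\in\Gamma\cap(M\times M')$. By Step 3 and the preceding paragraph, for $Z\in M\cap U$ the fiber of $\Gamma$ over $Z$ has at most one point in a fixed small neighborhood of $x$, and this point lies on $M'$. Since $\dim\Gamma\ge n$, near $(p,x)$ the set $\Gamma$ is a finite branched covering of a neighborhood of $p$. It has one sheet, because $M$ is not contained in the branch locus. So it is the graph of a holomorphic map which sends $M$ to $M'$.

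Thus $\Gamma\cap(M\times M')\to M\cap U$ is a local homeomorphism. It is proper because $M'$ is compact. Hence every path in $M\cap U$ starting at $a$ lifts to a path starting at $(a,f(a))$, and the lift gives the holomorphic continuation of $f$. \qed

\end{document}
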